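\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{On the square root barrier for sums of powers\\ of low degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many powers of polynomials of degree at most $t$ are needed to write a complex univariate polynomial of degree $d$. A generic polynomial needs $\Theta(d/t)$ of them, whereas Wronskians and shifted derivatives give lower bounds of order $\sqrt{d/t}$.
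We prove a lower bound of order $d/(t\log d)$ for a polynomial computed by an arithmetic circuit of size $O(\log d)$, and the optimal bound $\Omega(d/t)$ for circuits of size $O(d^{\varepsilon})$. These circuits use transcendental constants, and one such constant already gives $\Omega((d/t)^{2/3})$.
We also determine the exact power of rank methods for this problem: for all $t\leq d$, no linear map from polynomials to matrices can prove more than $64\sqrt{d/t}$. In particular, no such map can prove the linear lower bound conjectured for sums of shifted powers.
\end{abstract}

\section{Introduction}

This article is about representations of a polynomial $f\in\CC[x]$ under the form
\begin{equation}\label{model}
f=\sum_{i=1}^s c_i\,Q_i^{e_i},
\end{equation}
where $c_i\in\CC$, $e_i\in\NN$ and the polynomials $Q_i\in\CC[x]$ have degree at most $t$. The exponents may be distinct and arbitrarily large. We denote by $S_t(f)$ the least possible value of $s$. For $t=1$, the summands are multiples of {\em shifted powers} $(x-a)^e$.

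Every polynomial of degree $d\geq 1$ satisfies $S_t(f)\leq 2\lceil d/t\rceil$ (Remark~\ref{upper}), and by counting parameters a generic one satisfies $S_t(f)\geq (d+1)/(t+1)$. For specific polynomials, Kayal, Koiran, Pecatte and Saha obtained the square root of this quantity.

\begin{theorem}[\cite{KKPS}]\label{kkps}
There are explicit polynomials $f$ of degree $d$ with $S_t(f)=\Omega(\sqrt{d/t})$.
\end{theorem}

When $t=1$ and all the data are real, Garc\'ia-Marco and Koiran~\cite{GK} reached $\Omega(d)$ by Birkhoff interpolation, and they asked for such a bound over $\CC$. Koiran, Pecatte and Garc\'ia-Marco~\cite{KPG} proposed two conjectures on the linear independence of complex shifted powers. The second one amounts to an $\Omega(d)$ lower bound for $(x+1)^{d+1}-x^{d+1}$ when the exponents are at most $d$. They expected that a proof would need a tool other than their shifted differential equations.

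Our first result closes the quadratic gap, up to a logarithm or up to a constant, for polynomials with very small arithmetic circuits. Throughout the paper, the numbers denoted $\alpha_j$ or $\alpha_{j,k}$ are algebraically independent over $\QQ$. By the Lindemann--Weierstrass theorem one may take the numbers $\exp(\sqrt p)$ with $p$ prime.

\begin{theorem}\label{main}
Let $t,n,m\geq 1$, $b\geq 2$ and $r\geq 0$ be integers.
\begin{enumerate}
\item[(i)] The polynomial $f=\prod_{j=1}^{n}\bigl(1+\alpha_jx^{2^{j-1}}\bigr)$, of degree $d=2^n-1$, satisfies
\[
S_t(f)\geq\frac{d+1}{t\log_2(d+1)+1}.
\]
\item[(ii)] The polynomial $f=\prod_{j=0}^{m-1}\sum_{k=0}^{b-1}\alpha_{j,k}\,x^{kb^j}$, of degree $d=b^m-1$, satisfies
\[
S_t(f)\geq\frac{d+1}{tm+1}.
\]
\item[(iii)] Set $y_0=x^{tb}$ and $y_j=\alpha_jx^{tb^{j+1}}$ for $1\leq j\leq r$. The polynomial $f=\prod_{j=0}^{r}\sum_{k=0}^{b-1}y_j^k$, of degree $d<tb^{r+2}$, satisfies
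\[
S_t(f)\geq\frac{b^{r+1}}{r+2}\geq\frac1{r+2}\left(\frac dt\right)^{1-\frac1{r+2}}.
\]
\end{enumerate}
\end{theorem}

The polynomials in (i) and (iii) have circuits of size $O(\log d)$, by repeated squaring. The polynomial in (ii) has a circuit of size $O(md^{1/m})$, and for fixed $m$ its lower bound has the optimal order $d/t$. Part (iii) gives back Theorem~\ref{kkps} when $r=0$. When $r=1$ it shows for instance that
\[
S_t\Bigl(\;\sum_{k=0}^{b^2-1}\pi^{\lfloor k/b\rfloor}x^{tbk}\Bigr)\geq \frac{b^2}{3}\geq\frac13\left(\frac dt\right)^{2/3}.
\]

Our second result explains why shifted derivatives stop at the square root. They belong to the following class of arguments, which also contains the catalecticants and the Koszul flattenings.

\begin{definition}
A {\em rank method} is a $\CC$-linear map $M$ from $\CC[x]$ to a space of complex matrices of arbitrary finite size. We denote by $\rho_t(M)$ the largest rank of a matrix $M(Q^e)$ with $\deg Q\leq t$ and $e\in\NN$.
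\end{definition}

Since rank is subadditive, such a map proves the lower bound $S_t(f)\geq \rk M(f)/\rho_t(M)$.

\begin{theorem}\label{barrier}
Let $1\leq t\leq d$. For every rank method $M$ and every $f$ of degree at most $d$,
\[
\rk M(f)\leq 64\sqrt{d/t}\;\rho_t(M).
\]
For $t=1$, the factor $64\sqrt{d}$ can be replaced by $\sqrt{d+1}$.
\end{theorem}

The order $\sqrt{d/t}$ is attained for all $d$ and $t$ (Remark~\ref{tight}). For $t=1$ our proof only uses exponents at most $d$, so no rank method can prove the second conjecture of~\cite{KPG}. For $t\geq 2$ it uses a single exponent, so the barrier remains if all the $e_i$ in~(\ref{model}) must be equal.

Barriers for rank methods were previously obtained for tensor rank and Waring rank by Efremenko, Garg, Oliveira and Wigderson~\cite{EGOW}, and from cactus varieties~\cite{Galazka}. The cactus barrier does not account for Theorem~\ref{barrier}. For example, the $e$-th powers of quadratics are parametrized by a projective plane. All finite subschemes of the plane are smoothable, so that barrier is of order $d$ in this case.

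\subsection*{Complexity-theoretic meaning}

Model~(\ref{model}) was introduced as a simple setting in which to develop methods for Valiant's VP versus VNP problem~\cite{KKPS,GK}. In Valiant's theory over $\CC$ a circuit may use arbitrary constants, and the polynomials in Theorem~\ref{main}(i) are explicit in this sense: they are Kronecker substitutions of the family $\prod_j(1+\alpha_jz_j)$, which is in VP. Their coefficients have transcendence degree only $\log_2(d+1)$. Counting parameters, which underlies the classical bounds for polynomials with generic or very large coefficients~\cite{Strassen}, therefore gives no more than a logarithmic bound for them.

The constants can be replaced by suitable integers (Section~\ref{sec:integers}), but we do not know how to find such integers in deterministic polynomial time. Thus we do not settle the question of~\cite{GK} under this stricter meaning of ``explicit'', and we do not prove the conjectures of~\cite{KPG}.

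\subsection*{Organization of the paper}

Section~\ref{sec:der} introduces the tool behind Theorem~\ref{main}: we differentiate~(\ref{model}) with respect to the {\em constants}. This operation is additive but not $\CC$-linear, which is how it escapes Theorem~\ref{barrier}. The lower bounds are derived in Section~\ref{sec:lb}.

Section~\ref{sec:rank} contains the proof of Theorem~\ref{barrier}. We first put a rank method in a balanced form. For $t=1$ we then prove an uncertainty principle for ranks. For $t\geq2$ we degenerate a power of a polynomial of degree $t$ into about $t/2$ independent powers of quadratics, and we bound a fourth moment.

\section{Derivations of the coefficient field}\label{sec:der}

\subsection{Definitions}

We write $\CC[x]_d$ for the space of polynomials of degree at most $d$. Recall that a derivation of a ring is an additive map $D$ such that $D(gh)=gD(h)+hD(g)$.

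\begin{definition}
A derivation $D$ of the ring $\CC[x]$ is {\em admissible} if $D(\CC)\subseteq\CC$ and $D(x)\in\CC x$.
\end{definition}

An admissible derivation does not increase degrees, vanishes on algebraic numbers, and extends to $\CC(x)$. In characteristic $0$ a derivation of a field extends to any larger field. Hence there are admissible derivations with any prescribed values $D(\alpha_1),\dots,D(\alpha_r)\in\CC$ and $D(x)\in\CC x$.

\begin{definition}
For $m\geq0$ and $T\geq1$, let $\mu_{m,T}(f)$ be the dimension over $\CC$ of the space spanned by the polynomials $x^iD_1\cdots D_kf$, where $0\leq i<T$, $0\leq k\leq m$, and $D_1,\dots,D_k$ range over all admissible derivations.
\end{definition}

This is a variant of the partial derivatives of Nisan and Wigderson~\cite{NW}, with the shifts $x^i$ of~\cite{Kayal,KKPS}. The idea of differentiating in many directions while measuring in few variables appears in the skewed partials of~\cite{KNS} and in the projections of partials of~\cite{GKS}. Here the directions lie in the coefficient field. We can therefore differentiate the $c_i$ and the $Q_i$ in~(\ref{model}) without knowing how they depend on the $\alpha_j$.

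\subsection{Polynomials with few roots}

The measure of a single power grows only linearly with the order $m$, however many derivations there are.

\begin{proposition}\label{fewroots}
If $g\neq0$ has at most $t$ distinct roots, then $\mu_{m,T}(g)\leq tm+T$.
\end{proposition}

\begin{proof}
Write $g=c\prod_j(x-a_j)^{e_j}$ with distinct $a_j$, and let $Q=\prod_j(x-a_j)$. For an admissible $D$ we have
\[
\frac{Dg}{g}=\frac{Dc}{c}+\sum_je_j\frac{D(x-a_j)}{x-a_j}=\frac RQ
\]
for some $R\in\CC[x]_t$. If $P\in\CC[x]_{tk}$, it follows that
\[
D\left(\frac{gP}{Q^k}\right)=\frac{g}{Q^{k+1}}\,\bigl(RP+Q\,DP-kP\,DQ\bigr),
\]
and the polynomial in parentheses has degree at most $t(k+1)$. By induction, $D_1\cdots D_kg$ belongs to $gQ^{-k}\CC[x]_{tk}$, which is contained in $gQ^{-m}\CC[x]_{tm}$ when $k\leq m$. After multiplication by $x^i$ with $i<T$, all these polynomials lie in $gQ^{-m}\CC[x]_{tm+T-1}$. This space has dimension $tm+T$.
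\end{proof}

\begin{corollary}\label{measure}
For all $f$, $m$ and $T$ we have $S_t(f)\geq\mu_{m,T}(f)/(tm+T)$.
\end{corollary}

\begin{proof}
Derivations are additive, so $\mu_{m,T}(g+h)\leq\mu_{m,T}(g)+\mu_{m,T}(h)$. Each nonzero term of~(\ref{model}) has at most $t$ distinct roots.
\end{proof}

The same proof shows that Theorem~\ref{main} holds in the larger model where the summands are arbitrary polynomials with at most $t$ distinct roots.

\section{Lower bounds}\label{sec:lb}

\subsection{Nearly linear and linear bounds}

For $J\subseteq\{1,\dots,n\}$ we write $\alpha_J=\prod_{j\in J}\alpha_j$.

\begin{proposition}\label{cube}
Let $(h_J)_{J\subseteq\{1,\dots,n\}}$ be $2^n$ linearly independent polynomials with algebraic coefficients. Then $f=\sum_J\alpha_Jh_J$ satisfies $S_t(f)\geq 2^n/(tn+1)$.
\end{proposition}

\begin{proof}
Choose admissible derivations with $D_j(x)=0$ and $D_j(\alpha_k)=\delta_{jk}$. Applying to $f$ the $D_j$ with $j\in J$ gives
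\[
h_J+\sum_{K\supsetneq J}\alpha_{K\setminus J}\,h_K.
\]
These $2^n$ polynomials are linearly independent, since they are obtained from the $h_K$ by a unitriangular transformation. Hence $\mu_{n,1}(f)\geq2^n$, and Corollary~\ref{measure} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (i) and (ii)]
Part (i) is the case of Proposition~\ref{cube} where the $h_J$ are the monomials $1,x,\dots,x^d$.

For (ii), let $D_{j,k}$ be an admissible derivation which sends $\alpha_{j,k}$ to $1$ and vanishes on $x$ and on the other $\alpha_{j',k'}$. Then
\[
D_{0,k_0}\cdots D_{m-1,k_{m-1}}f=x^{k_0+k_1b+\dots+k_{m-1}b^{m-1}}.
\]
All monomials of degree at most $d$ arise in this way, so $\mu_{m,1}(f)\geq d+1$. We conclude by Corollary~\ref{measure}.
\end{proof}

One may also take $h_J=(x-a_J)^d$ in Proposition~\ref{cube}, with $2^n\leq d+1$ distinct algebraic nodes $a_J$. Linear combinations of such powers form the first hard family of~\cite{GK} over the reals, and it is observed there that for some complex nodes and coefficients they collapse to $O(\sqrt d)$ terms. With the coefficients $\alpha_J$, at most a factor $n+1$ can be saved.

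\begin{remark}\label{upper}
If $\deg f\leq te$ with $e\geq1$, then $S_t(f)\leq2e$. This follows from the greedy procedure used for $t=1$ in~\cite{GK}. Choose $c$ so that $g=f+c\,(x^t)^e$ is monic of degree $te$. Matching the next $t$ coefficients of $g$ one by one, we find a monic $Q$ of degree $t$ with $\deg(g-Q^e)<t(e-1)$. We then apply induction to $g-Q^e$, which is $0$ if $e=1$.
\end{remark}

\subsection{A bounded number of constants}

We now use the variable $x$ as one more direction of differentiation, and we use the shifts.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Set $T=tb$, so that $y_0=x^T$ and $y_j=\alpha_jx^{Tb^j}$. Choose admissible derivations $D_0,\dots,D_r$ such that, for $1\leq j,k\leq r$,
\[
D_0(x)=x/T,\qquad D_0(\alpha_k)=-b^k\alpha_k,\qquad D_j(x)=0,\qquad D_j(\alpha_k)=\delta_{jk}\,\alpha_k.
\]
Then $D_j(y_k)=\delta_{jk}\,y_k$ for all $0\leq j,k\leq r$. The polynomial $f$ is the sum of the $b^{r+1}$ products $y_0^{k_0}\cdots y_r^{k_r}$ with $0\leq k_j<b$, and $D_j$ multiplies such a product by $k_j$. Hence the operator
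\[
\prod_{j=0}^r\ \prod_{0\leq l<b,\ l\neq k_j}(D_j-l)
\]
sends $f$ to a nonzero multiple of $x^{T(k_0+k_1b+\dots+k_rb^r)}$. This operator is an integer combination of products of at most $m=(r+1)(b-1)$ derivations. Multiplying by $1,x,\dots,x^{T-1}$, we obtain all monomials of degree less than $Tb^{r+1}$. Corollary~\ref{measure} gives
\[
S_t(f)\geq\frac{Tb^{r+1}}{t(r+1)(b-1)+T}\geq\frac{b^{r+1}}{r+2}.
\]
The second inequality follows from $d=T(b^{r+1}-1)<tb^{r+2}$.
\end{proof}

Since $f$ has $b^{r+1}$ monomials, this determines $S_t(f)$ within a factor $r+2$.

\begin{remark}\label{tight}
For $r=0$ we may take $D_0=\frac xT\frac{d}{dx}$, which is $\CC$-linear, and we recover a shifted derivative argument in the style of~\cite{KKPS}. Let the columns of $M(g)$ list the coefficients of $x^iD_0^kg \bmod x^{tb^2}$ for $i<tb$ and $k<b$. This is a rank method with $\rho_t(M)\leq2tb$ and $\rk M(f)=tb^2$, where $\deg f<tb^2$. Theorem~\ref{barrier} is therefore optimal up to its constant.
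\end{remark}

\subsection{Integer constants}\label{sec:integers}

In order to specialize the $\alpha_j$ we must bound the exponents. This is a standard use of the Wronskian, as in~\cite{KKPS,GKP}.

\begin{lemma}\label{exponents}
Let $f\neq0$ have degree at most $d$, and let $s=S_t(f)$. Then $f$ has a representation~(\ref{model}) with $s$ terms and with $e_i\leq d+ts^2$ for all $i$.
\end{lemma}

\begin{proof}
The terms $g_i=c_iQ_i^{e_i}$ of a shortest representation are linearly independent. If $g_i$ is constant we take $Q_i=1$ and $e_i=0$. For $0\leq j<s$ we can write $g_i^{(j)}=g_iP_{j,i}/Q_i^{s-1}$ with $\deg P_{j,i}\leq t(s-1)$. The Wronskian of $g_1,\dots,g_s$ is nonzero and equal to that of $f,g_2,\dots,g_s$. After cancelling the factors $g_i/Q_i^{s-1}$ for $i\geq2$, this equality reads
\[
g_1\det(P_{j,i})=Q_1^{s-1}R\neq0,\qquad\deg R\leq d+t(s-1)^2.
\]
Thus $e_1\leq\deg g_1\leq d+ts^2$. The same argument applies to the other terms.
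\end{proof}

\begin{proposition}\label{special}
Fix the integer parameters in any part of Theorem~\ref{main}. The lower bound remains true when the tuple of constants $\alpha$ is replaced by any complex tuple outside some hypersurface. In particular it is true for some tuple of positive integers.
\end{proposition}

\begin{proof}
Let $Z$ be the set of tuples for which the bound fails. By Lemma~\ref{exponents}, membership in $Z$ is equivalent to the solvability of one of finitely many polynomial systems with rational coefficients. Hence $Z$ is constructible and defined over $\QQ$. If $Z$ were Zariski dense, it would contain a nonempty open set defined over $\QQ$, and thus every algebraically independent tuple. This contradicts Theorem~\ref{main}.
\end{proof}

For example, in the polynomial displayed after Theorem~\ref{main} one can replace $\pi$ by any complex number, with finitely many exceptions for each $b$ and $t$. For integer constants, the lower bounds hold over every field of characteristic $0$, since the data of a representation generate a field that embeds in $\CC$.

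\section{Limits of rank methods}\label{sec:rank}

We write $X^*$ for the conjugate transpose of a matrix $X$, and $\|X\|=\sqrt{\tr X^*X}$ for its Frobenius norm. The notation $A\preceq I$ means that $I-A$ is positive semidefinite. We will often use the fact that a limit of matrices of rank at most $\rho$ has rank at most $\rho$.

\subsection{Balanced maps}

Let $V$ be a finite dimensional Hermitian space with orthonormal basis $(v_a)$. A linear map $M:V\to\CC^{N\times N}$ is {\em balanced} if
\[
\sum_aM(v_a)M(v_a)^*=\sum_aM(v_a)^*M(v_a)=I.
\]
Neither sum depends on the choice of the orthonormal basis. The next lemma is a form of operator scaling~\cite{KN,Gurvits}; see~\cite{DGOS} for an earlier application to rank bounds. It leaves us free to choose the Hermitian product on $V$.

\begin{lemma}\label{balance}
Let $M$ be a linear map from $V$ to a space of matrices, and let $f\in V$ with $N=\rk M(f)\geq1$. There is a balanced map $M':V\to\CC^{N\times N}$ such that $\rk M'(g)\leq\rk M(g)$ for all $g\in V$.
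\end{lemma}

\begin{proof}
After deleting rows and columns we may assume that $M(f)$ is an invertible $N\times N$ matrix. Let $\mathcal O$ be the closure of the set of maps $g\mapsto PM(g)R$ with $P,R\in SL_N(\CC)$. Each $M'\in\mathcal O$ satisfies the required rank inequalities, and is nonzero because $\det M'(f)=\det M(f)$.

Choose $M'\in\mathcal O$ minimizing $\sum_a\|M'(v_a)\|^2$. If $H$ is Hermitian with trace $0$, then $\exp(\theta H)M'\in\mathcal O$ for all real $\theta$. Differentiating at $\theta=0$ gives $\tr\bigl(H\sum_aM'(v_a)M'(v_a)^*\bigr)=0$. This sum is therefore a scalar matrix, and by symmetry so is $\sum_aM'(v_a)^*M'(v_a)$. The two sums have the same positive trace, so a scalar multiple of $M'$ is balanced.
\end{proof}

\subsection{The case $t=1$}

The following inequality is an analogue for ranks of the Donoho--Stark uncertainty principle~\cite{DS}. It was suggested by the entropic uncertainty relation of~\cite{Berta}.

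\begin{proposition}\label{uncertainty}
Let $(u_i)$ and $(w_j)$ be orthonormal bases of $V$ with $|\langle w_j,u_i\rangle|\leq\kappa$ for all $i,j$. For every linear map $M$ from $V$ to a space of matrices and every $f\in V$,
\[
\rk M(f)\leq\kappa\,\Bigl(\sum_i\rk M(u_i)\Bigr)^{1/2}\Bigl(\sum_j\rk M(w_j)\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{balance}, it is enough to bound $N$ by the right-hand side when $M$ is a balanced map to $\CC^{N\times N}$. Let $X_i=M(u_i)$ and $Y_j=M(w_j)=\sum_i\langle w_j,u_i\rangle X_i$. Then
\[
N=\sum_j\tr(Y_j^*Y_j)\leq\kappa\sum_{i,j}|\tr(Y_j^*X_i)|.
\]
Let $P_i$ and $R_j$ be the orthogonal projectors onto the images of $X_i$ and $Y_j^*$. We have
\[
|\tr(Y_j^*X_i)|=|\tr(R_jY_j^*P_iX_i)|=\bigl|\tr\bigl((P_iY_j)^*X_iR_j\bigr)\bigr|\leq\|P_iY_j\|\,\|X_iR_j\|.
\]
Since $M$ is balanced, $\sum_j\|P_iY_j\|^2=\tr P_i=\rk X_i$ and $\sum_i\|X_iR_j\|^2=\tr R_j=\rk Y_j$. The Cauchy--Schwarz inequality on the pairs $(i,j)$ finishes the proof.
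\end{proof}

The shifted powers in the next statement are of the two kinds used in~\cite{GK,KPG} to build short linear dependences over $\CC$.

\begin{corollary}\label{affine}
Let $\xi$ be a primitive $(d+1)$-st root of unity. Let $M$ be a linear map from $\CC[x]_d$ to a space of matrices, with rank at most $\rho$ on $x^j$ and on $(x+\xi^j)^d$ for $0\leq j\leq d$. Then $\rk M(f)\leq\rho\sqrt{d+1}$ for all $f\in\CC[x]_d$.
\end{corollary}

\begin{proof}
Declare the polynomials $u_i=\binom dix^{d-i}$ to be orthonormal. The polynomials
\[
w_j=\frac{(x+\xi^j)^d}{\sqrt{d+1}}=\frac1{\sqrt{d+1}}\sum_{i=0}^d\xi^{ij}u_i
\]
then form a second orthonormal basis. Apply Proposition~\ref{uncertainty} with $\kappa=1/\sqrt{d+1}$.
\end{proof}

\subsection{A random power of a quadratic}

Let $V_\ell$ be the space of binary forms of degree $2\ell$, identified with $\CC[x]_{2\ell}$ by setting $y=1$. It is an irreducible representation of $SU(2)$, and we equip it with an invariant Hermitian product. Let $v$ be a multiple of $(xy)^\ell$ of norm $1$, and let $\sigma\in SU(2)$ be random for the Haar measure. Note that $\sigma v$ is a multiple of the $\ell$-th power of a polynomial of degree at most $2$.

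We use three classical facts. The first two can be found in~\cite{Vilenkin}, and the third is a case of Adams' formula~\cite{Adams}. We denote by $P_L$ the Legendre polynomials, which satisfy $\frac12\int_{-1}^1P_LP_{L'}=\delta_{LL'}/(2L+1)$.
\begin{enumerate}
\item[(a)] Under conjugation, $\mathrm{End}(V_\ell)$ is the orthogonal sum of subspaces $W_0,\dots,W_{2\ell}$ with $W_L\simeq V_L$.
\item[(b)] If $u\in V_L$ is fixed by the diagonal matrices of $SU(2)$, then $\langle\sigma u,u\rangle=\|u\|^2P_L(z)$, where $z=2|\sigma_{11}|^2-1$.
\item[(c)] For $0\leq L\leq2\ell$, the number $\lambda_L=\frac12\int_{-1}^1P_\ell^2P_L$ is $0$ if $L$ is odd, and
\[
\lambda_{2h}=\frac{a_h^2\,a_{\ell-h}}{(2\ell+2h+1)\,a_{\ell+h}},\qquad\text{where }a_h=4^{-h}\binom{2h}h.
\]
\end{enumerate}

For $N=1$, the next proposition is Sogge's $L^4$ estimate for spherical harmonics~\cite{Sogge}. We need it for matrices, with a constant that does not depend on their size.

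\begin{proposition}\label{moment}
Let $n=2\ell+1$, let $M:V_\ell\to\CC^{N\times N}$ be linear, and let $M_1,\dots,M_n$ be the images of an orthonormal basis. Assume that $A=\sum_aM_aM_a^*\preceq I$ and $B=\sum_aM_a^*M_a\preceq I$. Then $F=\sqrt n\,M(\sigma v)$ satisfies
\[
\EE\,FF^*=A,\qquad\EE\,F^*F=B,\qquad\EE\,\|FF^*\|^2\leq4\sqrt{2n}\,\tr A.
\]
\end{proposition}

\begin{proof}
Let $\Pi=vv^*$. Schur's lemma gives $\EE\,\sigma\Pi\sigma^{-1}=I/n$, and the two equalities follow.

For $X\in\mathrm{End}(V_\ell)$, set
\[
\Phi(X)=\sum_{a,b}X_{ab}M_aM_b^*=Z(X\otimes I)Z^*,
\]
where $Z$ is the block row $(M_1\ \cdots\ M_n)$. Then $FF^*=n\,\Phi(\sigma\Pi\sigma^{-1})$. Let $\omega_L$ be the sum of $\|\Phi(X)\|^2$ over an orthonormal basis of $W_L$.

We first express the fourth moment in terms of the $\omega_L$. Write $\Pi=\sum_L\Pi_L$ with $\Pi_L\in W_L$. The vector $v$ and all the $\Pi_L$ are fixed by the diagonal matrices, so (b) gives
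\[
P_\ell(z)^2=|\langle\sigma v,v\rangle|^2=\langle\sigma\Pi\sigma^{-1},\Pi\rangle=\sum_L\|\Pi_L\|^2P_L(z).
\]
Hence $\|\Pi_L\|^2=(2L+1)\lambda_L$. The second moment operator of the random vector $\sigma\Pi\sigma^{-1}\in\mathrm{End}(V_\ell)$ commutes with $SU(2)$. By (a) and Schur's lemma it acts on $W_L$ as the scalar $\|\Pi_L\|^2/(2L+1)=\lambda_L$. Therefore
\begin{equation}\label{fourth}
\EE\,\|FF^*\|^2=n^2\sum_L\lambda_L\,\omega_L.
\end{equation}

Next we bound the $\omega_L$ in two ways. Using the basis of matrix units, we have
\begin{equation}\label{total}
\sum_L\omega_L=\sum_{a,b}\|M_aM_b^*\|^2=\tr B^2\leq\tr B=\tr A.
\end{equation}
Moreover $ZZ^*=A\preceq I$, so $\|\Phi(X)\|^2\leq\|(X\otimes I)Z^*\|^2=\tr\Phi(X^*X)$. The sum of $X^*X$ over an orthonormal basis of $W_L$ does not depend on that basis. It therefore commutes with $SU(2)$ and is equal to $\frac{2L+1}nI$. This gives
\begin{equation}\label{each}
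\omega_L\leq\frac{2L+1}n\,\tr A.
\end{equation}

It remains to bound the $\lambda_L$. From $a_{h+1}/a_h=(2h+1)/(2h+2)$ one checks that $(2h+1)a_h^2$ decreases and that $(4h+1)a_h^2$ increases. Thus $(4h+1)^{-1/2}\leq a_h\leq(2h+1)^{-1/2}$, and (c) yields
\[
\lambda_L\leq\frac{\sqrt2}{\sqrt{n+L}\,(L+1)\sqrt{n-L}}
\leq\frac{\sqrt2}{n^{3/2}}\cdot\frac{(L+1)+(n-L)}{(L+1)\sqrt{n-L}}
\leq\frac{\sqrt2}{n^{3/2}}\left(1+\frac{\sqrt n}{L+1}\right).
\]
Consider the sum $\sum_L\omega_L\sqrt n/(L+1)$. By~(\ref{each}), the terms with $L+1\leq\sqrt n$ contribute at most $2\tr A$. By~(\ref{total}), the other terms contribute at most $\tr A$. Using~(\ref{total}) once more we obtain $\sum_L\lambda_L\omega_L\leq4\sqrt2\,n^{-3/2}\tr A$, and we conclude with~(\ref{fourth}).
\end{proof}

\subsection{The case $t\geq2$}

\begin{theorem}\label{equal}
Let $k,e\geq1$. Let $M$ be a linear map from $\CC[x]_{2ke}$ to a space of matrices, with $\rk M(Q^e)\leq\rho$ for all $Q\in\CC[x]_{2k}$. Then $\rk M(f)\leq40\rho\sqrt e$ for all $f\in\CC[x]_{2ke}$.
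\end{theorem}

We cut $V=\CC[x]_{2ke}$ into the following $2k+1$ subspaces, which we call {\em cells}:
\[
V=\bigoplus_{c=0}^{k}\CC\,x^{2ec}\ \oplus\ \bigoplus_{c=0}^{k-1}x^{2ec+1}\,\CC[x]_{2e-2}.
\]
Each cell is a copy of $V_0$ or of $V_{e-1}$ and inherits its Hermitian product. Distinct cells are declared orthogonal. The next lemma allows us to choose a power of a quadratic independently in each cell. It comes from the toric degeneration of a rational normal curve to a chain of conics.

\begin{lemma}\label{chain}
Under the hypotheses of Theorem~\ref{equal}, let $N=\rk M(f)\geq1$. There is a balanced map $M_0:V\to\CC^{N\times N}$ which has rank at most $4\rho$ on every polynomial
\begin{equation}\label{join}
\sum_{c=0}^k\beta_c\,x^{2ec}+\sum_{c=0}^{k-1}\gamma_c\,x^{2ec+1}p_c^{\,e-1},\qquad\beta_c,\gamma_c\in\CC,\quad p_c\in\CC[x]_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $w:[0,2k]\to\mathbb R$ be the convex function which is affine on each interval $I_c=[2c,2c+2]$ and satisfies $w(2c)=c^2$. Let $\varepsilon>0$. For $Q=\sum_jq_jx^j\in\CC[x]_{2k}$ we set $Q_\varepsilon=\sum_jq_j\varepsilon^{w(j)}x^j$, and we define a linear automorphism of $V$ by $\Theta_\varepsilon(x^i)=\varepsilon^{e\,w(i/e)}x^i$.

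Take $R,Q\in\CC[x]_{2k}$ and expand $\Theta_\varepsilon^{-1}(R_\varepsilon Q_\varepsilon^{e-1})$. The term obtained by choosing monomials of degrees $j_1,\dots,j_e$ in the $e$ factors contains $\varepsilon$ with the exponent
\[
w(j_1)+\dots+w(j_e)-e\,w\left(\frac{j_1+\dots+j_e}e\right).
\]
By convexity this exponent is nonnegative. It is $0$ if and only if $j_1,\dots,j_e$ lie in a common interval $I_c$. Hence the polynomial has a limit $[R,Q]$ as $\varepsilon\to0$, obtained by keeping only these terms.

We apply Lemma~\ref{balance} to $M\circ\Theta_\varepsilon$ and $\Theta_\varepsilon^{-1}(f)$, and call $M_\varepsilon$ the resulting balanced map. Balanced maps form a compact set, so $M_\varepsilon$ tends to a balanced map $M_0$ along some sequence $\varepsilon\to0$. Since
\[
RQ^{e-1}=\lim_{\delta\to0}\frac{(Q+\delta R)^e-Q^e}{e\delta},
\]
the map $M$ has rank at most $2\rho$ on all such products. Thus $M_\varepsilon$ has rank at most $2\rho$ on $\Theta_\varepsilon^{-1}(R_\varepsilon Q_\varepsilon^{e-1})$, and at most $\rho$ if $R=Q$. Passing to the limit,
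\[
\rk M_0([R,Q])\leq2\rho\qquad\text{and}\qquad\rk M_0([Q,Q])\leq\rho.
\]

If $Q=\sum q_{2c}x^{2c}$, where $c$ ranges over the integers of one parity, then $[Q,Q]=\sum q_{2c}^e\,x^{2ec}$. The first sum in~(\ref{join}) is a sum of two such polynomials, so $M_0$ has rank at most $2\rho$ on it.

If $R=\sum_cr_c\,x^{2c+1}$, then
\[
[R,Q]=\sum_{c=0}^{k-1}r_c\,x^{2ec+1}\bigl(q_{2c}+q_{2c+1}x+q_{2c+2}x^2\bigr)^{e-1}.
\]
Suppose that the coefficients of $1$ and $x^2$ in all the $p_c$ are nonzero. We can rescale $p_1,p_2,\dots$ in turn so that the constant coefficient of $p_{c+1}$ equals the leading coefficient of $p_c$, and absorb the scalars in the $\gamma_c$. The second sum in~(\ref{join}) is then of the form $[R,Q]$, so $M_0$ has rank at most $2\rho$ on it. This extends to arbitrary $p_c$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
We may assume that $N=\rk M(f)\geq1$. Let $M_0$ be given by Lemma~\ref{chain}. For each cell $C$, let $A_C$, $B_C$ and $F_C$ be the matrices associated by Proposition~\ref{moment} with the restriction of $M_0$ to $C$. Its hypotheses hold because $\sum_CA_C=\sum_CB_C=I$. We set
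\[
F=\sum_C\zeta_CF_C,
\]
where the $\zeta_C$ are uniform on the unit circle and all the $\zeta_C$ and $F_C$ are independent. The matrix $F$ is the image under $M_0$ of a polynomial~(\ref{join}), so $\rk F\leq4\rho$.

Averaging over the $\zeta_C$ gives $\EE\,\|F\|^2=\sum_C\tr A_C=N$. In the expansion of $\|FF^*\|^2$, the term $\tr(F_{C_1}F_{C_2}^*F_{C_3}F_{C_4}^*)$ survives this averaging only if $(C_1,C_3)$ is equal to $(C_2,C_4)$ or to $(C_4,C_2)$. Therefore
\[
\EE\,\|FF^*\|^2=\sum_{C\neq C'}\bigl(\tr A_CA_{C'}+\tr B_CB_{C'}\bigr)+\sum_C\EE\,\|F_CF_C^*\|^2.
\]
The first sum is at most $\tr\bigl((\sum A_C)^2\bigr)+\tr\bigl((\sum B_C)^2\bigr)=2N$. Every cell has dimension less than $2e$, so by Proposition~\ref{moment} the second sum is at most $8\sqrt e\,N$.

Finally, the Cauchy--Schwarz inequality applied to the nonzero eigenvalues of $FF^*$ gives $\|F\|^4\leq\rk(F)\,\|FF^*\|^2$. Hence
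\[
N^2\leq\EE\,\|F\|^4\leq4\rho\,(2+8\sqrt e)\,N\leq40\rho\sqrt e\,N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
For $t=1$ we apply Corollary~\ref{affine}. For $t\geq2$ we apply Theorem~\ref{equal} with $k=\lfloor t/2\rfloor$ and $e=\lceil d/(2k)\rceil$. Since $2k\geq2t/3$ and $t\leq d$, we have $e\leq5d/(2t)$, and $40\sqrt{5/2}<64$.
\end{proof}

\begin{remark}\label{additive}
If $f$ has rational coefficients, Theorem~\ref{barrier} holds even for maps $M$ that are only additive. Indeed, such a map is $\QQ$-linear, and its restriction to $\QQ[x]$ extends to a rank method $M'$ with $M'(f)=M(f)$. We have $\rho_t(M')\leq\rho_t(M)$ because rational polynomials are Zariski dense in $\CC[x]_t$. The integer polynomials of Proposition~\ref{special} thus obey lower bounds that no additive map to complex matrices can certify directly.
\end{remark}

\section{Conclusion}

The bound $\sqrt{d/t}$ of~\cite{KKPS} is, up to a constant, the best that rank methods can prove for sums of powers of polynomials of degree at most $t$. Derivations of the coefficient field go beyond it and come within a factor $O(\log d)$ of the generic value for a product of $\log_2(d+1)$ binomials. We do not know whether this last factor can be removed for circuits of polylogarithmic size.

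The main remaining problem is to obtain a linear bound over $\CC$ for integer polynomials that can be written down in polynomial time. The second conjecture of~\cite{KPG} is an instance of this problem, with exponents at most $d$. By Corollary~\ref{affine} and Remark~\ref{additive}, a solution cannot rest only on the subadditivity of the rank of a complex matrix that depends additively on $f$. These results leave room for nonlinear arguments, such as those based on Wronskians of the summands.

\end{document}
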